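\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{Cultural drift in the one-dimensional Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, individuals carry $F$ cultural features with $q$ states each, and imitate their neighbors at a rate proportional to their similarity. When $q$ is large, the one-dimensional system freezes into small domains. Axelrod asked what happens when the features also mutate at a small rate $r$, an effect known as cultural drift. Simulations led Klemm, Egu\'iluz, Toral and San Miguel to predict that drift removes the frozen phase, and that a one-dimensional population of size $N$ passes from consensus to polarization when $r$ is of order $N^{-2}$, whatever the value of $q$. We prove this prediction for all $F\ge3$ and $q\ge2$. At equilibrium on a ring, the population is monocultural with probability tending to one if $rN^2\to0$, whereas its largest domain is a vanishing fraction of the ring if $rN^2\to\infty$. On the infinite line, the domain containing the origin has length of exact order $r^{-1/2}$. For $F=2$ the same scales are obtained up to logarithmic factors.
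\end{abstract}

\section{Introduction}

In the voter model, neighbors copy one another however different they are. Axelrod \cite{Ax} added a preference for similar partners in order to explain how diversity can survive local imitation. Two neighbors with nothing in common never interact in his model, so the boundary between them is frozen. This explanation assumes that a trait never changes on its own. Axelrod raised the question of spontaneous changes, which he called cultural drift, and described it as perhaps the most interesting and the most difficult extension of his model. We study this question in one dimension.

The individuals are the sites of the ring $\Z_N$, $N\ge3$, or of the line $\Z$. The culture of site $x$ is
\[
X(x)=(X^1(x),\ldots,X^F(x))\in\Z_q^F,\qquad F,q\ge2 .
\]
Let $\zeta(x,y)$ be the number of features on which $x$ and $y$ differ, and let $X_{x,i,v}$ be the configuration obtained by setting feature $i$ of site $x$ to $v$. The Axelrod model with drift rate $r$ has generator
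\begin{align*}
\Omega f(X)={}&\sum_x\sum_{y\sim x}\ \sum_{i:X^i(x)\ne X^i(y)}\lambda(\zeta(x,y))\,[f(X_{x,i,X^i(y)})-f(X)]\\
&+\frac r{q-1}\sum_x\sum_i\sum_{v\ne X^i(x)}[f(X_{x,i,v})-f(X)],
\qquad \lambda(j)=\frac{F-j}{2Fj}.
\end{align*}
The first line is the usual dynamics, normalized as in \cite{La}. The second says that each feature mutates at rate $r$ to another state chosen uniformly.

By an \emph{equilibrium} we mean either the unique stationary distribution on a ring, or any translation invariant stationary distribution on $\Z$. The latter exist by compactness. A \emph{domain} is a maximal interval of sites with the same culture, and $\cC_n$ is the event that the sites $0,1,\ldots,n$ have the same culture, with $n<N$ on the ring. Throughout, $0<r\le1/2$, and $c,C$ are positive constants that depend only on $F$ and $q$ and may change from line to line.

The rigorous theory has so far dealt with $r=0$. Lanchier \cite{La} proved clustering for $F=q=2$, and fragmentation on finite paths when $q$ is large compared with $F$. Clustering was extended to $q=2$ and all $F$ by Lanchier and Schweinsberg \cite{LSw}. Fixation on $\Z$ for large $q$ is due to Lanchier and Scarlatos \cite{LSc}.

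The closest work on drift is that of Klemm, Egu\'iluz, Toral and San Miguel \cite{K1,K2}; see also the review \cite[Section IV.B]{CFL}. They observed that, in one dimension, imitation never increases the total number of disagreements between neighbors. They also showed that one mutation, followed by a complete relaxation, cannot increase the number of frozen boundaries. This argument does not apply at a positive rate $r$, because overlapping mutations do create new frozen boundaries. For that case they used simulations on a path and a random walk heuristic. These indicate a transition that is governed by $rN^2$ and hardly depends on $q$. The same scale appears in the noisy voter model \cite{GM}, where it follows from duality. In the Axelrod model the motion of an ancestral line depends on the configuration, and we know of no earlier proof of the prediction for any $F\ge2$ and $q\ge2$.

\medskip
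\emph{Consensus below the scale $r^{-1/2}$.}
Our main result says that weak drift produces long monocultural stretches, for every number of states.

\begin{theorem}\label{t:consensus}
For every equilibrium $\nu$ and every $n\ge1$,
\[
1-\nu(\cC_n)\le C\,n\sqrt r\,\log(1/r).
\]
If $F\ge3$, then
\[
1-\nu(\cC_n)\le C\,n\sqrt r\ \frac{\log(1/r)}{\log(n+1)} .
\]
\end{theorem}

In particular, the density of boundaries tends to zero with $r$. The limit $r\downarrow0$ is therefore singular in the fixation regime of \cite{La,LSc}, where a positive density of boundaries remains when $r=0$. Note also that the quotient of logarithms in the second bound stays bounded when $n$ is a fixed multiple of $r^{-1/2}$.

\medskip
\emph{Polarization above the scale $r^{-1/2}$.}
The second result gives the matching bound on the length of the domains.

\begin{theorem}\label{t:polar}
For every equilibrium $\nu$ and every $n\ge1$, we have $\nu(\cC_n)\le C/(n\sqrt r)$.
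\end{theorem}

Together, the two theorems locate the transition.

\begin{corollary}\label{c:main}
Let $F\ge3$ and $q\ge2$, and consider the process at equilibrium.
\begin{enumerate}
\item On $\Z_N$, let $N\to\infty$ with $r=r_N$. If $rN^2\to0$, then all sites have the same culture with probability tending to one. If $rN^2\to\infty$, then the length of the largest domain divided by $N$ tends to zero in probability.
\item On $\Z$, the length of the domain containing the origin, multiplied by $\sqrt r$, is tight in $(0,\infty)$ as $r\to0$.
\end{enumerate}
For $F=2$, part 1 holds with $rN^2\to0$ replaced by $rN^2\log^2N\to0$. For all $F\ge2$, on $\Z$,
\[
c\sqrt r\le\nu(X(0)\ne X(1))\le C\sqrt r\log(1/r).
\]
\end{corollary}

We have not been able to remove the logarithm from the last bound, or from the case $F=2$. We make no claim about higher dimensions.

The proof follows the idea of Lanchier \cite{La}: forget the cultures, and keep an account of the agreements along the edges. In that account a frozen edge is unlocked only by a coincidence of traits, which has probability $1/(q-1)$. In \cite{La} the account is kept with an urn of black and white balls, and shows that coincidences are too rare to unlock all the edges. Here it is used in the opposite direction, since drift supplies coincidences forever. The difficulty is that drift also creates disagreements, at a rate of order $r$ per site, while it removes old ones at a rate of order only $r$ per frozen edge. We therefore paint the disagreements in two colors. Those created by a mutation stay white, and are left out of the account, until they meet something else that moves. Such meetings are rare, and comparing them with the removal of black disagreements gives Theorem~\ref{t:consensus}. When $F\ge3$, a frozen edge that has been unlocked is much less likely to freeze again, and this yields the extra logarithm. The next two sections contain the proofs.

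\section{Proof of Theorem \ref{t:consensus}}

We first describe the disagreements as a system of particles, and bound the number of particles that can move (Lemma~\ref{l:active}). We then introduce the two colors. Lemmas~\ref{l:account}--\ref{l:spoil} bound the production of black particles from above, and Lemmas~\ref{l:episode}--\ref{l:gain} bound their removal from below. The two bounds are compared in Lemma~\ref{l:final}. All estimates are made on a ring, during a time interval $[0,T]$, from an arbitrary initial configuration. The following lemma transfers them to equilibria.

\begin{lemma}\label{l:transfer}
Let $h$ be a function of finitely many sites, with translates $h_x$. Suppose that there are $\alpha,\beta$ such that, for all $N$, $T$ and initial configurations on $\Z_N$,
\[
E\int_0^T\sum_x h_x(X_t)\,dt\le\alpha NT+\beta N .
\]
Then $\nu(h)\le\alpha$ for every equilibrium $\nu$.
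\end{lemma}

\begin{proof}
On the ring, start from $\nu$, divide by $NT$ and let $T\to\infty$. On $\Z$, start a ring from the restriction to $\{1,\ldots,N\}$ of a configuration with law $\nu$. The rates are bounded and have finite range. For fixed $T$, the usual graphical coupling thus shows that $Eh_x(X_t)-\nu(h)$ is small, uniformly in $t\le T$ and $N$, when $x$ is far from $1$ and $N$. Divide by $NT$, let $N\to\infty$, and then let $T\to\infty$.
\end{proof}

\emph{Particles.}
We use the representation of \cite{LSw,LSc}. Edges are identified with half-integers. Edge $e$ carries a \emph{particle} at level $i$ if its \emph{charge} $X^i(e+1/2)-X^i(e-1/2)\in\Z_q$ is nonzero. A particle in a pile of $j$ particles jumps to each adjacent edge at rate $\lambda(j)$. A mutation that adds $\kappa$ to feature $i$ of site $x$ deposits, at level $i$, the charge $\kappa$ on $x-1/2$ and the charge $-\kappa$ on $x+1/2$. Jumps and deposits are called \emph{arrivals}. An arriving particle is absorbed by any particle of the same level already there. The charges add, and both particles vanish if the sum is zero.

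A pile of $F$ particles is a \emph{blockade}. Its particles do not move, and it \emph{breaks} when an arrival cancels one of its charges. The other $F-1$ particles are then \emph{released}. Particles outside blockades are \emph{active}, and jump in each direction at a rate between $\lambda_*=\lambda(F-1)>0$ and $\lambda(1)\in[1/4,1/2]$. The blockades cut the ring into \emph{cells}, and the blockades at the ends of a cell are its \emph{walls}. Let $A_t$ be the number of active particles and $B_t$ the number of blockades, and set
\[
\cA=E\int_0^TA_t\,dt,\qquad\cB=E\int_0^TB_t\,dt .
\]

\begin{lemma}\label{l:active}
We have $\cA\le C(NT\sqrt r+N/\sqrt r)$.
\end{lemma}

\begin{proof}
Fix a level. Give the sites distinct labels at time $0$. At this level, let each mutation create a new label, and let each imitation copy the label along with the trait. The sites with a given label form a \emph{family}. The two endpoints of an edge that carries a particle belong to different families.

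There are never four sites in cyclic order with labels $a,b,a,b$, where $a\ne b$. Indeed, neither a new label nor a copy from a neighbor can create this pattern. It follows that, among any $k$ families, at most $2k$ edges join two different ones. This is the simplest Davenport--Schinzel bound \cite{DS}. To see it, delete all other sites. Some family then occupies a single arc, and deleting it removes at most two changes of label, so induction applies.

Let $L=\lceil r^{-1/2}\rceil$ and $\phi(n)=\sum_{k=0}^{n-1}(L-k)^+$, so that
\[
\phi(n+1)+\phi(n-1)-2\phi(n)=-\ind\{n\le L\}\quad\text{for } n\ge1 .
\]
Let $\Phi$ be the sum of $\phi$ over the sizes of the families. It is nonnegative and starts at $NL$, and a mutation increases it by at most $L$. As in \cite{La}, the two directions of imitation across an edge have the same rate. An active particle between families of sizes $n,n'$ therefore contributes at most $-\lambda_*(\ind\{n\le L\}+\ind\{n'\le L\})$ to the drift of $\Phi$. At most $2N/L$ particles lie between two families larger than $L$. Writing $A'_t$ for the number of active particles at our level, we get
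\[
0\le NL+rNLT-\lambda_*\,E\int_0^T(A'_t-2N/L)\,dt .
\]
Summing over the levels gives the result.
\end{proof}

\emph{Black and white particles.}
Fix a power of two $K\ge4$, to be chosen later. No constant below depends on $K$ until that choice is made.

At time $0$ all particles are black. Every mutation is born \emph{white}. A white mutation has two \emph{tips}, which start on the two edges next to its birthplace. A tip is \emph{free} as long as it is one of the two deposited particles, and this particle is then white. It is \emph{anchored} when it marks a blockade that has absorbed this particle. A blockade is \emph{exposed} if it is a wall of a cell that contains a black active particle.

A white mutation is \emph{spoiled} in each of the following cases.
\begin{enumerate}
\item[(a)] An arrival brings one of its tips onto the same edge as an active particle, or a tip, that does not belong to it. Either of the two may be the one arriving.
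\item[(b)] One of its tips arrives on an exposed blockade.
\item[(c)] A blockade forms strictly between its tips.
\item[(d)] Its age reaches $K^2$, or one of its tips is at distance $K-1/2$ from its birthplace.
\end{enumerate}
A spoiled mutation is no longer white and has no tips, and its white particles are painted black. Cases (a) and (b) are examined just before an arrival is carried out, and (c) and (d) just after. At a birth, both edges are examined first. The two particles are then deposited in an order chosen by a fair coin.

Suppose now that a free tip arrives somewhere without triggering (a) or (b). If it meets the other tip, the charges $\kappa$ and $-\kappa$ cancel and the mutation ends. If it lands on any other blockade, it is absorbed by the black particle of its level, and there are three possibilities.
\begin{enumerate}
\item[(1)] The other tip is anchored. The mutation ends.
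\item[(2)] The other tip is free and the blockade survives. The arriving tip becomes anchored.
\item[(3)] The other tip is free and the blockade breaks. The other tip is painted black and the mutation ends. We call this a \emph{clean break}.
\end{enumerate}
These rules ensure that blockades are entirely black, that a white particle is alone on its edge, and that an edge carries at most one tip. They also ensure that no blockade separates the two tips of a white mutation.

A \emph{merger} is the absorption of a black particle by another black particle. A \emph{disturbance} is an arrival on a blockade, the formation of a blockade, or the painting or release of a particle. We consider the following expected numbers of events in $[0,T]$, all of which are finite:
\[
\begin{array}{ll}
J:\ \text{spoiled mutations},& U:\ \text{mergers},\\
H:\ \text{arrivals of white particles on blockades},\quad& Y:\ \text{disturbances}.
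\end{array}
\]

\begin{lemma}\label{l:account}
We have $U\le FN+2J$ and $Y\le C(N+J+H)$.
\end{lemma}

\begin{proof}
There are at most $FN$ black particles at time $0$. Each spoiled mutation adds at most two, and each merger removes at least one. No other event increases their number. In particular, a clean break removes one and adds one. This proves the first bound.

A black particle that arrives on a blockade causes a merger, so the expected number of arrivals on blockades is at most $U+H$. Each of them releases fewer than $F$ particles. The number of formations exceeds the number of breaks by at most $N$. Finally, the expected number of particles painted is at most $2J+H$.
\end{proof}

We construct the colored process as follows. The mutations form a marked Poisson process, with rate $Fr$ at each site. The mark of a mutation consists of its level, its increment $\kappa$, its coin, and two independent random walks that jump in each direction at rate $\lambda(1)$. These walks drive its particles while they are white. Black particles are driven by independent Poisson clocks attached to edges, levels and directions, thinned to give the rates $\lambda(j)$. Since white particles are alone on their edges, all particles have the correct rates.

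We will use the Mecke formula \cite[Theorem 4.1]{LP}. It says that the expected sum of a nonnegative functional over the points of a Poisson process is the integral, against the intensity, of its expected value at one added point. We thus add a mutation $\mu$ at site $x$ and time $s$, with an independent mark. The process without $\mu$ is called the \emph{reference process}, and has the law of the original one.

While $\mu$ is white, no other particle arrives on its tips, and $\mu$ neither creates nor breaks a blockade. So \emph{everything else evolves exactly as in the reference process until $\mu$ stops being white}. Given the reference process, the tips of $\mu$ are two independent walks, one of which may be halted at a stopping time.

\begin{lemma}\label{l:walks}
Consider two such walks started at distance one, and a stopping time $\tau$ no later than their meeting time. For $n\ge1$, the probability that $\tau\ge n^2$, or that one of the walks moves by $n$ or more during $[0,\tau]$, is at most $C/n$.
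\end{lemma}

\begin{proof}
Up to time $\tau$, the distance $Z$ between the walks is a nonnegative martingale that starts at $1$ and jumps at rate at least $1/2$. It reaches $\lceil n\rceil$ with probability at most $1/n$. Let $\tau'$ be the minimum of $\tau$ and this hitting time. Then $E\tau'\le2EZ_{\tau'}^2\le4n$, so $P(\tau'\ge n^2)\le4/n$. By Doob's inequality, each walk moves by $n$ or more during $[0,\tau']$ with probability at most $E\tau'/n^2\le4/n$.
\end{proof}

Let $d_t(x)$ be the distance from site $x$ to the nearest blockade, infinite if there is none, and set
\[
\Lambda_t=\sum_x\frac{\ind\{d_t(x)\le K\}}{d_t(x)},\qquad\cL=E\int_0^T\Lambda_t\,dt .
\]
If $g_e$ denotes the length of the longer cell adjacent to the blockade $e$, then
\begin{equation}\label{e:Lambda}
\Lambda_t\le C\sum_{e\text{ blockade}}\log(1+g_e\wedge K)\le CB_t\log K .
\end{equation}

\begin{lemma}\label{l:spoil}
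We have
\[
J\le Cr\,(NT/K+\cA\log K+K^2Y),\qquad H\le Cr\,(\cL+\cA\log K+K^2Y).
\]
\end{lemma}

\begin{proof}
Add a mutation $\mu$ at $(x,s)$. Its \emph{span} is the smallest power of two $n\ge1$ such that it stays white for a time at most $n^2$, and its tips stay within distance $n$ of $x$. The span is at most $K$. By Lemma~\ref{l:walks}, given the reference process, the span equals $n$ with probability at most $C/n$, and case (d) occurs with probability at most $C/K$. Case (d) therefore contributes at most $CrNT/K$ to $J$.

A jump or a birth spoils at most three mutations through (a) or (b). Up to a factor three, it is enough to count the youngest of them. Let $\Gamma(s,n)$ be the set of edges that have one of the following properties, in the reference process, at some time in $[s,(s+n^2)\wedge T]$:
\begin{itemize}
\item the edge is occupied or reached by a black active particle, or by a tip of a white mutation born before $s$;
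\item the edge carries an exposed blockade, or becomes a blockade.
\end{itemize}
Suppose that $\mu$ has span $n$, and is spoiled by time $T$, either through (c), or through (a) or (b) as the youngest mutation involved. Then $x$ is within distance $n$ of $\Gamma(s,n)$.

To cover $\Gamma(s,n)$, take each particle that is active at time $s$, and each particle that is painted or released during the time window. For each of them, record the two walls of its cell at that moment, and the anchored tip of its mutation if there is one. Record also the edges that it then visits within the window, until it vanishes, is absorbed or joins a blockade. Finally, record the edges that become blockades.

This accounts for all exposed blockades. Indeed, a cell acquires a new wall only when a blockade forms or breaks, and a break releases particles into the enlarged cell.

Each recorded trajectory is a martingale with jump rate at most one. Its expected maximal displacement within the window is thus at most $2n$. Let $Y(s,n)$ be the expected number of disturbances in the window. The expected number of sites within distance $n$ of $\Gamma(s,n)$ is then at most $Cn\,(EA_s+Y(s,n))$. By the Mecke formula, the expected number of mutations that lie within distance $n$ of $\Gamma(s,n)$, where $n$ is their span, is at most
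\begin{equation}\label{e:box}
Cr\sum_{n=1,2,4,\ldots,K}\int_0^T(EA_s+Y(s,n))\,ds\le Cr\,(\cA\log K+K^2Y).
\end{equation}
This proves the bound on $J$.

A mutation contributes at most two white arrivals on blockades. If $\mu$ contributes one, then either that edge became a blockade after time $s$, or $d_s(x)$ is at most the span of $\mu$. The first case is counted in \eqref{e:box}. The second has conditional probability at most $C\,\ind\{d_s(x)\le K\}/d_s(x)$, and contributes at most $Cr\cL$.
\end{proof}

\emph{Removal of black particles.}
Consider a clean break at level $1$ that occurs when there are at least two blockades. The two adjacent cells become a single cell, whose length we call $G$. The broken blockade was not exposed, so this cell contains exactly $F$ black particles, one at each level. The particle of level $1$ is the tip that has just been painted. It is at some distance $m\ge1$ from the other $F-1$, which share an edge.

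The break starts an \emph{episode}. The episode \emph{fails} when the $F$ particles form a blockade. It \emph{succeeds} if, before this, a black particle arrives on one of the two walls, or a mutation with a tip in the cell or on a wall is spoiled.

During an episode the walls are exposed, so any white tip that reaches them is spoiled. Moreover, the tip painted at a clean break lies in a cell adjacent to an unexposed blockade, hence not in our cell. Until the episode ends, the walls therefore stay in place, and the cell contains no black particle other than these $F$. Their rates depend only on their own positions.

\begin{lemma}\label{l:episode}
Given the past, the episode succeeds with probability at least $m/G$. There is $G_0=G_0(F)$ such that, if $F\ge3$, $G\ge G_0$ and $m\ge G^{7/8}$, it succeeds with probability at least $1/3$.
\end{lemma}

\begin{proof}
Let $z_i$ be the position of the particle of level $i$. During the episode, each $z_i$ is a martingale that jumps at rate at least $2\lambda_*$ and stays in an interval of length $G$. The expected duration is thus at most $CG^2$. Stop $|z_1-z_2|$ when it vanishes or the episode ends. This gives a martingale that starts at $m$, is bounded by $G$, and vanishes in case of failure. The first bound follows.

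Now let $F\ge3$ and
\[
V=(z_1-z_2)^2+(z_2-z_3)^2+(z_3-z_1)^2 .
\]
Then $V$ starts at $2m^2$ and never exceeds $2G^2$. Stop at the first time $\tau$ at which $V\le G^{3/2}$ or the episode ends.

As a function on $\mathbb R^3$, $V$ satisfies $\Delta V=12$ and $|\nabla V|^2=12V$, so $\log V$ is harmonic where $V>0$. When the $F$ particles are on different edges, they all have the same rate, and Taylor's formula shows that the drift of $\log V$ is $O(V^{-2})$. At all other times before $\tau$ it is $O(V^{-1})$.

For $i\ne j$, the process $|z_i-z_j|$ is bounded by $G$. Its drift is zero when $z_i\ne z_j$ and at least $\lambda_*$ when $z_i=z_j$. The expected time during which two particles share an edge is therefore at most $CG$. Hence
\[
E\log V_\tau\ge\log(2m^2)-C\,(G^2\cdot G^{-3}+G\cdot G^{-3/2})\ge\tfrac74\log G-C .
\]
On the other hand,
\[
E\log V_\tau\le\tfrac32\log G+P(V_\tau>G^{3/2})\,(\tfrac12\log G+\log2).
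\]
So $P(V_\tau>G^{3/2})\ge1/3$ for large $G$. On this event the episode has succeeded.
\end{proof}

Let $\pi(m,G)$ be the best lower bound given by Lemma~\ref{l:episode}. Episodes in progress at the same time occupy different cells. Consequently, one merger ends at most two episodes, one spoiled mutation ends at most three, and at most $N$ are in progress at time $T$. Summing over the episodes started by time $T$, we obtain
\begin{equation}\label{e:episodes}
E\sum\pi(m,G)\le2U+3J+N .
\end{equation}

To bound this sum from below, we first look at one mutation in an otherwise empty cell. Let $1\le g'\le g$ and $G=g+g'$, and place walls at positions $0$ and $g$. For $1\le k\le g$, start two independent walks $a,b$, with rate $\lambda(1)$ in each direction, from $k-1$ and $k$. Stop them at the first time $\sigma$ at which they meet or one of them is on a wall. Put $m=b_\sigma-a_\sigma$. Let $W$ be the event that they stop because $a$ is at $0$, and $W'$ the event that they stop because $b$ is at $g$. When $g=1$, a fair coin decides between the two. Define
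\[
w(g,g')=\sum_{k=1}^gE_k[\pi(m,G);W].
\]

\begin{lemma}\label{l:weight}
We have $w(g,g')\ge1/4$. If $F\ge3$, then $w(g,g')\ge c\log(1+g)$.
\end{lemma}

\begin{proof}
Since $b-a$ is a bounded martingale, $E_km=1$. By reflection, $\sum_kE_k[m;W]=g/2$. Therefore $w\ge g/(2G)\ge1/4$.

For the second bound we may assume that $g$ is large. Let $2\le k\le g/4$. The martingale $b^2-a^2$ is nonnegative and starts at $2k-1$. At time $\sigma$ it equals $m^2$ on $W$, and is at least $mg$ on $W'$. Hence
\[
E_k[m^2;W]\le2k,\qquad E_k[m;W]=1-E_k[m;W']\ge1-2k/g\ge1/2 .
\]
Lemma~\ref{l:walks} gives $P_k(W)\le C/k$. For a small constant $\delta>0$, we thus have $E_k[m;W,\,m\ge\delta k]\ge1/4$. By the Cauchy--Schwarz inequality,
\[
P_k(W,\ m\ge\delta k)\ge\frac1{32k}.
\]
If $k\ge G^{7/8}/\delta$, then $\pi(m,G)\ge1/3$ on this event. Summing over $G^{7/8}/\delta\le k\le g/4$ and using $G\le2g$ gives $w\ge c\log g$.
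\end{proof}

Call a blockade \emph{good} if it is not exposed, is not the only blockade, and has two adjacent cells of length at most $K$. For a good blockade $e$, let $w(e)=w(g,g')$, where $g\ge g'$ are these lengths. The charges at each level sum to zero around the ring, so a lone blockade is always accompanied by an active particle. It follows that
\begin{equation}\label{e:good}
\text{at most } 3A_t+2N/K \text{ blockades are not good at time } t .
\end{equation}

\begin{lemma}\label{l:gain}
For $T>K^2$,
\[
r\,E\int_0^{T-K^2}\sum_{e\text{ good at time }s}w(e)\,ds\le C\,(N+U+J+rK^2Y).
\]
\end{lemma}

\begin{proof}
Let $e$ be good at time $s\le T-K^2$ in the reference process. Let $D$ be its longer adjacent cell, with ties broken by a fixed rule, and let $D'$ be the other one. Add a mutation $\mu$ of level $1$ at time $s$ at a site of $D$. Choose its increment so that the tip facing $e$ cancels the charge of $e$ at level $1$. Such mutations have intensity $r/(q-1)$ at each site. Define $\sigma$, $m$ and $W$ from the walks of $\mu$, with $e$ as the wall at $0$.

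Let $u(e,s)$ be the first time after $s$ at which the reference process has a disturbance in $D\cup D'$ or on one of their walls. Before that time, these walls and their charges are unchanged, and the two cells contain no black particle. Suppose that $W$ occurs and that $u(e,s)>s+(\sigma\wedge K^2)$. Then either $\mu$ is spoiled by time $T$, or it makes a clean break at $e$ at time $s+\sigma\le T$. In the second case it starts an episode with parameters $m$ and $G=g+g'$.

A given mutation may be considered for both walls of its cell, but the two events $W$ are then disjoint. Also $\pi\le1$, and the walks are independent of the reference process. By Lemma~\ref{l:walks}, $P_k(\sigma\ge t)\le C/\sqrt t$, and $D$ has at most $K$ sites. The Mecke formula therefore gives
\[
E\sum\pi(m,G)\ge\frac r{q-1}\,E\int_0^{T-K^2}\sum_{e\text{ good}}
\biggl(w(e)-\frac{CK\,\ind\{u(e,s)\le s+K^2\}}{\sqrt{u(e,s)-s}}\biggr)ds-J .
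\]
For each $s$, a given disturbance determines $u(e,s)$ for at most three blockades $e$. The subtracted terms inside the integral thus contribute at most
\[
CrY\int_0^{K^2}\frac K{\sqrt t}\,dt\le CrK^2Y .
\]
The lemma now follows from \eqref{e:episodes}.
\end{proof}

We can now compare production and removal. Let $K$ be the largest power of two such that
\[
K\le\varepsilon\,(r\log(1/r))^{-1/2}\quad\text{if }F=2,
\qquad K\le\varepsilon\,r^{-1/2}\quad\text{if }F\ge3,
\]
where $\varepsilon=\varepsilon(F,q)$ is small. We assume that $r$ is small enough that $K\ge4$. For larger $r$, Theorem~\ref{t:consensus} holds by increasing $C$.

\begin{lemma}\label{l:final}
There is $\beta$, depending only on $F$, $q$ and $r$, such that
\[
CNT\sqrt r\log(1/r)+\beta N
\]
is an upper bound for $\cB$ when $F=2$, and for $\cL$ when $F\ge3$.
\end{lemma}

\begin{proof}
Since $B_t\le N$ and $\Lambda_t\le2N$, we may assume that $T>K^2$. Put
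\[
\Theta=N+rNT/K+r\cA\log K .
\]
Lemmas~\ref{l:account} and~\ref{l:spoil} give $Y\le C(\Theta+r\cL+rK^2Y)$. For small $\varepsilon$ the last term can be absorbed, so $Y\le C(\Theta+r\cL)$. Using the same two lemmas again, we see that the right-hand side in Lemma~\ref{l:gain} is at most
\[
C\,(\Theta+rK^2\cdot r\cL).
\]
The last $K^2$ units of time contribute at most $2rK^2N\le\Theta$ to $r\cB$ or to $r\cL$.

Suppose that $F=2$. By Lemma~\ref{l:weight} and \eqref{e:good}, the sum of $w(e)$ over the good blockades is at least $(B_s-3A_s-2N/K)/4$. Lemma~\ref{l:gain} and \eqref{e:Lambda} then give
\[
r\cB\le C\,(\Theta+rK^2\log K\cdot r\cB).
\]
For small $\varepsilon$, this implies $\cB\le C\Theta/r$.

Suppose that $F\ge3$. By Lemma~\ref{l:weight}, \eqref{e:Lambda} and \eqref{e:good}, the same sum is at least $c\Lambda_s-C(A_s+N/K)\log K$. Hence
\[
r\cL\le C\,\bigl(\Theta+rNT(\log K)/K+rK^2\cdot r\cL\bigr).
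\]
For small $\varepsilon$, this implies $\cL\le C(\Theta/r+NT(\log K)/K)$.

In both cases, we conclude by inserting the value of $K$ and the bound of Lemma~\ref{l:active}.
\end{proof}

To complete the proof of Theorem~\ref{t:consensus}, let $\nu$ be an equilibrium. By Lemmas~\ref{l:transfer} and~\ref{l:active},
\begin{equation}\label{e:density}
\text{the expected number of active particles per edge is at most }C\sqrt r .
\end{equation}
If $\cC_n$ fails, then one of $n$ given edges carries an active particle or a blockade. When $F=2$, Lemmas~\ref{l:transfer} and~\ref{l:final} bound the density of blockades by $C\sqrt r\log(1/r)$, and the theorem follows.

When $F\ge3$, write $d=d(0)$ and $p_j=\nu(d\le2^j)$. The same two lemmas give
\[
\sum_{j\ge0:\,2^j\le K}2^{-j-1}p_j\le\nu\bigl(\ind\{d\le K\}/d\bigr)\le C\sqrt r\log(1/r).
\]
Translation invariance implies $p_{j+1}\le2p_j$, so the terms of this sum are nonincreasing. Therefore
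\[
p_k\le C\,2^k\sqrt r\,\frac{\log(1/r)}{k+1}\qquad\text{whenever }2^k\le K .
\]
For $n\le K$, take the smallest $k$ with $2^k\ge n$. Then $1-\nu(\cC_n)\le p_k+Cn\sqrt r$, which gives the second bound of the theorem. For $n>K$, that bound exceeds one if $C$ is large enough. The second bound implies the first, so the proof is complete.

\section{Proof of Theorem \ref{t:polar}}

Mutations push the local frequency of each trait towards $1/q$, and only active particles can move it away. We combine this with \eqref{e:density}. Fix a state $v$ and an integer $\ell\ge1$, with $2\ell\le N$ on the ring, and let
\[
S=\sum_xf(x)\bigl(\ind\{X^1(x)=v\}-1/q\bigr),\qquad f(x)=(1-|x|/\ell)^+ .
\]

\begin{lemma}\label{l:variance}
For every equilibrium, $\nu(S^2)\le C\ell/\sqrt r$.
\end{lemma}

\begin{proof}
Mutations give $S$ the drift $-rqS/(q-1)$, and quadratic variation at rate at most $r\ell$. Let $A'$ be the number of active particles of level $1$ on the $2\ell$ edges between $-\ell$ and $\ell$. The two directions of imitation across an edge have the same rate, and $f$ changes by $1/\ell$ across each of these edges. Each such particle therefore contributes at most $1/(2\ell)$ to the absolute drift of $S$, and at most $1$ to its rate of quadratic variation. Since $|S|\le\ell$, we get
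\[
\Omega(S^2)\le-2rS^2+r\ell+2A' .
\]
The left-hand side has mean zero under $\nu$, and $\nu(A')\le C\ell\sqrt r$ by \eqref{e:density}.
\end{proof}

If all sites strictly between $-\ell$ and $\ell$ have first feature $v$, then $S=\ell(1-1/q)\ge\ell/2$. By Lemma~\ref{l:variance} and Chebyshev's inequality, this has probability at most $C/(\ell\sqrt r)$. Summing over $v$ and taking $\ell=\lceil n/2\rceil$ proves Theorem~\ref{t:polar}.

\medskip
It remains to deduce Corollary~\ref{c:main}. On the ring, put $\delta=N\sqrt r$, so that $\log(1/r)=2\log N+2\log(1/\delta)$. For $\delta\le1$, Theorem~\ref{t:consensus} with $n=N-1$ bounds the probability that two cultures are present by
\[
C\delta\,(1+\log(1/\delta))\quad\text{if }F\ge3,\qquad
C\delta\,(\log N+\log(1/\delta))\quad\text{if }F=2 .
\]
These bounds tend to zero under the stated assumptions.

Next, fix $\eta\in(0,1)$. For large $N$, a domain of length at least $\eta N$ contains one of at most $C/\eta$ fixed arcs of $\lfloor\eta N/3\rfloor$ sites. By Theorem~\ref{t:polar}, such a domain exists with probability at most $C/(\eta^2\delta)$. This proves part 1.

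On $\Z$, let $D$ be the domain containing the origin. Then
\[
\nu(|D|\le n)\le1-\nu(\cC_n),\qquad\nu(|D|>2n)\le2\nu(\cC_n).
\]
Taking $n=\lfloor\eta/\sqrt r\rfloor$, with $\eta$ small in the first inequality and large in the second, gives part 2.

Finally, the upper bound on the density of boundaries is Theorem~\ref{t:consensus} with $n=1$. For the lower bound, Theorem~\ref{t:polar} provides some $n\le C/\sqrt r$ with $\nu(\cC_n)\le1/2$, and $1-\nu(\cC_n)\le n\,\nu(X(0)\ne X(1))$. This completes the proof.

\end{document}
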